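\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{xspace}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xii}{x^{(i)}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\FHP}{$\operatorname{FHP}$\xspace}
\newcommand{\SVM}{$\operatorname{SVM}$\xspace}
\newcommand{\TSAT}{$\operatorname{3SAT}$\xspace}

\title{On the Hardness of the Furthest Hyperplane Problem:\\ A Short Proof without the PCP Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits the Furthest Hyperplane Problem (\FHP), in which one seeks a hyperplane through the origin that stays as far as possible from $n$ given points in $\R^d$. Karnin, Liberty, Lovett, Schwartz and Weinstein proved that, for some small constant $\eps>0$, telling margin $1/\sqrt d$ from margin at most $(1-\eps)/\sqrt d$ is NP-hard, even for $O(d)$ points of comparable norms. Their proof uses the PCP theorem and expander graphs.

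We prove this theorem, with $\eps=1/2$, by a one-page reduction from ordinary \TSAT which needs neither tool. With other values of its two parameters, the same reduction gives their lower bound on the running time of exact algorithms, and shows that approximating the margin within $n^{1-\zeta}$ is NP-hard for every $\zeta>0$. In particular, it confirms their conjecture that \FHP has no constant factor approximation unless P=NP.
\end{abstract}

\section{Introduction}

A Support Vector Machine (\SVM) separates two labeled classes of points by a hyperplane of the largest possible margin. Finding this hyperplane is a convex problem. Convexity is lost when the labels must be chosen as well, a setting which Xu et al.~\cite{XNLS} call Maximum Margin Clustering. In~\cite{KLLSW} Karnin, Liberty, Lovett, Schwartz and Weinstein study the version in which the hyperplane contains the origin, and name it the Furthest Hyperplane Problem (\FHP). Its input is a list of points $x^{(1)},\ldots,x^{(n)}\in\R^d$ and its optimal value is
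\begin{equation}\label{eq:fhp}
\theta=\max_{\|w\|=1}\ \min_{1\le i\le n}\ |\ip{w,\xii}| .
\end{equation}

In~\cite{LSTZ} Luo et al.\ consider a class of quadratic programs which includes an equivalent form of~\eqref{eq:fhp}. They show that exact optimization is NP-hard, and their semidefinite relaxation approximates $\theta$ within a factor of $O(n)$. Karnin et al.\ give a randomized exact algorithm with running time $n^{O(1/\theta^2)}$ for points in the unit ball, and an approximation algorithm which may ignore a small fraction of the points. Their main hardness theorem \cite[Theorem~5.4 and Remark~5.5]{KLLSW} is the subject of this paper. It states that, for some constant $\eps>0$, the cases $\theta=1/\sqrt d$ and $\theta\le(1-\eps)/\sqrt d$ are NP-hard to tell apart, even when $n=O(d)$ and all norms lie in $[1,\sqrt{12}]$. They conjecture that no constant factor approximation is possible.

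The proof in~\cite{KLLSW} begins with the PCP theorem for formulas with boundedly many occurrences of each variable. It uses an explicit expander to make the formula invariant under negation while keeping the occurrences bounded. It then maps clauses to points, and shows that a nearly optimal $w$ has few coordinates far from $\pm1/\sqrt d$ and so violates few clauses. Jones and McPartlon~\cite{JM} obtain a gap of the same form for the related Spherical Discrepancy problem, again starting from a gap version of satisfiability with bounded occurrences. We know of no earlier proof of a constant gap for \FHP which avoids the PCP theorem, and of no earlier proof of the conjecture.

\subsection{Results and techniques}

In Section~\ref{sec:reduction} we prove the hardness theorem with $\eps=1/2$, with $n=2d$, and with norms in $[1,2]$. The only outside fact used is that \TSAT is NP-hard. The idea is to represent a clause by four \emph{line segments}. If the signs of $w$ violate the clause then the hyperplane meets one of these segments, whatever the magnitudes of the coordinates of $w$ may be. Once input points are placed densely along the segments, a single violated clause forces a small margin. There is thus no need to count violated clauses, to bound occurrences, or to show that $w$ is nearly Boolean.

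Several ingredients are taken from~\cite{KLLSW}. These are the encoding of assignments by coordinates $\pm1/\sqrt d$, the inclusion of the standard basis among the points, and the use of a reference variable, which is the textbook reduction of \TSAT to not-all-equal satisfiability. Up to scaling, signs and order of coordinates, each of our segments joins a basis vector to their clause vector $(3,-1,-1,-1)$. Closely spaced points also appear in their integrality gap example, where they lie on a circle. What we add is the use of entire segments to enforce a clause.

In Section~\ref{sec:consequences} we vary the two parameters of the reduction. This yields hardness of approximation within $n^{1-\zeta}$, which nearly matches the algorithm of~\cite{LSTZ}, and the running time lower bound of~\cite{KLLSW}. Appendix~\ref{app:alg} gives short proofs of the corresponding algorithmic guarantees. The hardness results do not depend on it.

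\section{Preliminaries and notations}

We write $\|\cdot\|$ for the Euclidean norm and $e_1,\ldots,e_d$ for the standard basis of $\R^d$. The \emph{margin} of a unit vector $w$ is $\min_i|\ip{w,\xii}|$, and $\theta$ always stands for the optimal margin~\eqref{eq:fhp}.

\begin{definition}[\TSAT]
An instance is a conjunction $\varphi$ of $m\ge1$ distinct clauses over variables $z_1,\ldots,z_v$. Each clause is a disjunction of three literals on three distinct variables. Every variable occurs in some clause, so $v\le3m$. The task is to decide whether $\varphi$ is satisfiable.
\end{definition}

This problem is NP-hard~\cite{Cook,GJ}. Insisting on exactly three literals costs at most two new variables in total, since a shorter clause $C$ can be replaced by $(C\vee z)\wedge(C\vee\neg z)$ for any variable $z$ outside $C$.

\section{Hardness of approximation}

\subsection{Reduction from 3SAT to FHP}\label{sec:reduction}

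\begin{theorem}\label{thm:main}
For $n=2d$ rational points in $\R^d$ whose norms lie in $[1,2]$, it is NP-hard to distinguish between the cases
\[
\theta=\frac1{\sqrt d}\qquad\text{and}\qquad\theta\le\frac1{2\sqrt d}.
\]
\end{theorem}

\begin{remark}
To obtain an instance in the unit ball, divide all the points by $2$. The norms then lie in $[1/2,1]$ and both thresholds are halved.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi$ be a \TSAT instance, and let $d>v$ and $N\ge1$ be integers to be chosen below. Represent the literal $z_j$ by $e_j$, the literal $\neg z_j$ by $-e_j$, and the constant \emph{false} by $-e_d$. For a clause $C$, let $U_C$ consist of the vectors of its three literals together with $-e_d$. For instance,
\[
C=(z_1\vee\neg z_2\vee z_3)\quad\longrightarrow\quad U_C=\{e_1,\,-e_2,\,e_3,\,-e_d\}.
\]
The four vectors of $U_C$ are orthonormal, so $a_C=\frac12\sum_{u\in U_C}u$ is a unit vector. Let
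$T=\{\frac1{2N},\frac3{2N},\ldots,\frac{2N-1}{2N}\}$.
The input points are $e_1,\ldots,e_d$ and
\begin{equation}\label{eq:points}
2u-t\,a_C\qquad\text{for every clause $C$, every $u\in U_C$ and every $t\in T$.}
\end{equation}
There are $n=d+4mN$ points. Their norms lie in $[1,2]$, since $\|2u-ta_C\|^2=4-2t+t^2\in[3,4]$. We establish two properties, for every choice of $d$ and $N$:
\begin{itemize}
\item Completeness: a satisfiable $\varphi$ gives $\theta=1/\sqrt d$.
\item Soundness: an unsatisfiable $\varphi$ gives $\theta\le1/(2N)$.
\end{itemize}
The theorem follows by taking $N=4m$ and $d=N^2$. Indeed, then $d>v$, $n=2d$ and $1/(2N)=1/(2\sqrt d)$, and the points can be written down in polynomial time.

For completeness, fix a satisfying assignment. Let $s\in\{-1,1\}^d$ equal $-1$ at the indices of the false variables and $1$ everywhere else. Consider a clause $C$ and the four signs $\ip{s,u}$ with $u\in U_C$. A true literal gives $1$ and the vector $-e_d$ gives $-1$. These two cancel, so $|\ip{s,a_C}|\le1$. Every point in~\eqref{eq:points} therefore satisfies
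\[
|\ip{s,2u-ta_C}|\ \ge\ 2-t\ \ge\ 1 .
\]
Since also $|\ip{s,e_j}|=1$ for all $j$, the unit vector $s/\sqrt d$ has margin $1/\sqrt d$. This is optimal, because every unit vector $w$ has $|\ip{w,e_j}|\le1/\sqrt d$ for some $j$.

For soundness, let $w$ be any unit vector. Replacing $w$ by $-w$ if necessary, assume that $w_d\ge0$. Set $z_j$ to true exactly when $w_j\ge0$. As $\varphi$ is unsatisfiable, this assignment violates some clause $C$, and then $\ip{w,u}\le0$ for all four $u\in U_C$. Pick the $u\in U_C$ for which $\ip{w,u}$ is largest. By the definition of $a_C$,
\[
\ip{w,a_C}\ \le\ 2\ip{w,u}\ \le\ 0 .
\]
Hence $2\ip{w,u}=t^*\ip{w,a_C}$ for some $t^*\in[0,1]$. Some $t\in T$ is within $1/(2N)$ of $t^*$, and the corresponding input point satisfies
\[
|\ip{w,2u-ta_C}|\ =\ |t^*-t|\cdot|\ip{w,a_C}|\ \le\ \frac1{2N},
\]
since $w$ and $a_C$ are unit vectors.
\end{proof}

\subsection{Tightness of the known algorithms}\label{sec:consequences}

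Placing more points on each segment widens the gap.

\begin{corollary}\label{cor:gap}
For every constant $\zeta>0$, approximating $\theta$ within a factor of $n^{1-\zeta}$ is NP-hard.
\end{corollary}

\begin{proof}
Apply the reduction with $d=4m$ and $N=d^k$, where $k\ge2$ is a constant integer. Then $n=d+d^{k+1}\le d^{k+2}$. The ratio of the completeness and soundness bounds is
\[
2N/\sqrt d\ >\ d^{k-1}\ \ge\ n^{(k-1)/(k+2)},
\]
and the last exponent is at least $1-\zeta$ when $k$ is large enough.
\end{proof}

Keeping the dimension small recovers the conclusion of~\cite{KLLSW} that the power of $1/\theta$ in the running time $n^{O(1/\theta^2)}$ cannot be lowered.

\begin{corollary}\label{cor:time}
Let $0<\zeta<2$. If \FHP on points in the unit ball can be solved in time $n^{O(1/\theta^{2-\zeta})}$ times a polynomial in the input length, then \TSAT on $v$ variables can be solved in time $2^{o(v)}$. The same implication holds for randomized algorithms.
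\end{corollary}

\begin{proof}
Apply the reduction with $d=N=v+1$ and divide all the points by $2$. The clauses are distinct, so $m=O(v^3)$ and $n=O(v^4)$. If $\varphi$ is satisfiable then $\theta=1/(2\sqrt d)$, and the algorithm finds an optimal hyperplane within $2^{O(v^{1-\zeta/2}\log v)}=2^{o(v)}$ steps. Otherwise no hyperplane has margin above $1/(4d)$. So run the algorithm for that many steps, and accept exactly when it returns a hyperplane of margin above $1/(4d)$.
\end{proof}

\section{Discussion}

Corollary~\ref{cor:gap} answers the question left open in~\cite{KLLSW}. Together with the $O(n)$ approximation of~\cite{LSTZ}, it determines the best exponent of $n$ in the approximation ratio, unless NP has randomized polynomial time algorithms.

The PCP theorem can be avoided because the margin is a minimum over the points, so one nearby point is enough to ruin a hyperplane. For the same reason, our soundness argument says nothing about the variant in which a constant fraction of the points may be ignored. The instances also differ from those of~\cite{KLLSW} in two respects which do not affect the theorem. Their coordinates are rationals of logarithmic length rather than bounded integers, and the number of points in Theorem~\ref{thm:main} is quadratic in the number of clauses.

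\begin{thebibliography}{9}

\bibitem{XNLS}
L.~Xu, J.~Neufeld, B.~Larson and D.~Schuurmans.
Maximum margin clustering.
In \emph{Advances in Neural Information Processing Systems 17}, 2005.

\bibitem{KLLSW}
Z.~Karnin, E.~Liberty, S.~Lovett, R.~Schwartz and O.~Weinstein.
On the furthest hyperplane problem and maximal margin clustering.
arXiv:1107.1358, 2011. Statement numbers refer to this version.
Published as: Unsupervised SVMs: On the complexity of the furthest hyperplane problem.
In \emph{Proceedings of COLT}, PMLR 23, pages 2.1--2.17, 2012.

\bibitem{LSTZ}
Z.-Q.~Luo, N.~D.~Sidiropoulos, P.~Tseng and S.~Zhang.
Approximation bounds for quadratic optimization with homogeneous quadratic constraints.
\emph{SIAM Journal on Optimization}, 18(1):1--28, 2007.

\bibitem{JM}
C.~Jones and M.~McPartlon.
Spherical discrepancy minimization and algorithmic lower bounds for covering the sphere.
arXiv:1907.05515, 2019.

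\bibitem{Cook}
S.~A.~Cook.
The complexity of theorem-proving procedures.
In \emph{Proceedings of STOC}, pages 151--158, 1971.

\bibitem{GJ}
M.~R.~Garey and D.~S.~Johnson.
\emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}.
W.~H.~Freeman, 1979.

\bibitem{GLS}
M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}.
Springer, 1988.

\end{thebibliography}

\appendix

\section{A note on the matching algorithms}\label{app:alg}

For the reader's convenience we prove the upper bounds with which Section~\ref{sec:consequences} is compared. Neither argument is new. The first is that of~\cite{KLLSW}, with a Gaussian vector in place of their spherical cap estimates. The second is the rounding of~\cite{LSTZ}, analyzed by Markov's inequality as in~\cite{KLLSW}. Throughout, $\|\xii\|\le1$ for all $i$, the margin satisfies $0<\theta\le1$, and $w^*$ is an optimal unit vector.

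\begin{lemma}
Let $y_i$ be the sign of $\ip{w^*,\xii}$. With probability at least $\frac16(2n)^{-4/\theta^2}$, a uniformly random unit vector $w$ has $y_i\ip{w,\xii}>0$ for all $i$.
\end{lemma}

\begin{proof}
Take $w=g/\|g\|$ for a standard Gaussian vector $g$. Write $g=bw^*+h$ with $h\perp w^*$, so that $b$ is standard normal and independent of $h$. Let $r=\sqrt{2\ln(2n)}/\theta\ge1$. Each $y_i\ip{h,\xii}$ is a centered Gaussian of variance at most $1$, so it is at most $-r\theta$ with probability at most $e^{-r^2\theta^2/2}=1/(2n)$. Thus all $n$ of them exceed $-r\theta$ with probability at least $1/2$. Independently, $b\in[r,2r]$ with probability at least $e^{-2r^2}/\sqrt{2\pi}\ge\frac13(2n)^{-4/\theta^2}$. When both events occur, $y_i\ip{g,\xii}>b\theta-r\theta\ge0$ for every $i$.
\end{proof}

Sampling $n^{O(1/\theta^2)}$ directions, and solving the convex \SVM problem through the origin for each induced labeling, therefore finds an optimal hyperplane with high probability.

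\begin{lemma}
Let $0<\alpha<1$. In randomized polynomial time one can find a unit vector $w$ such that, with probability at least $1/10$, all but at most $3\alpha n$ of the points have $|\ip{w,\xii}|>\alpha\theta$.
\end{lemma}

\begin{proof}
Maximize $\min_i\ip{\xii,W\xii}$ over positive semidefinite matrices $W$ of trace $1$. The choices $W=w^*(w^*)^{T}$ and $W=I/d$ show that the optimum is at least $\theta^2$ and at least $\min_i\|\xii\|^2/d$. By the ellipsoid method~\cite{GLS}, a feasible $W$ within additive error $\eta$ of the optimum can be found in time polynomial in the input length and $\log(1/\eta)$. Taking $\eta=\min_i\|\xii\|^2/(10d)$ gives $\ip{\xii,W\xii}\ge(0.9\,\theta)^2$ for all $i$.

Draw a centered Gaussian vector $g$ with covariance $W$ and return $w=g/\|g\|$. Each $\ip{g,\xii}$ has standard deviation at least $0.9\,\theta$, so
\[
\Pr\big[\,|\ip{g,\xii}|\le2\alpha\theta\,\big]\ \le\ \frac{4\alpha\theta}{0.9\,\theta\sqrt{2\pi}}\ <\ 1.8\,\alpha .
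\]
By Markov's inequality, this event occurs for more than $3\alpha n$ points with probability at most $0.6$. Since $\E\|g\|^2=1$, we also have $\Pr[\|g\|>2]\le0.25$. With probability at least $0.15$ neither failure occurs, and then $w$ is as required.
\end{proof}

For $\alpha=1/(4n)$ no point is left out, and we obtain a $4n$-approximation for \FHP.

\end{document}
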